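\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage{amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\Poi}{C^{\mathrm{Poi}}}
\newcommand{\sg}[1]{^{\langle #1\rangle}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Time-uniform bounds for sequential MCMC]{Time-uniform approximations of
evolving probability measures under a rearranged Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

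\begin{abstract}
We consider the continuous time sequential MCMC particle system analysed by
Eberle and Marinelli. Under a single weighted Poincar\'e inequality, in which
the weight is replaced by its rearrangement, we show that the empirical
distribution is as accurate as an independent sample, uniformly in time, for
any number of particles and for test functions in $L^p$, $p>2$. Neither a log
Sobolev inequality nor a uniform bound on the potentials is needed. The
variance bound for the reweighted empirical distribution is improved under the
same condition. Both results fail for $p=2$, and both fail without the
rearrangement. For product measures in dimension $d$, the bound $O(d^3)$ on the
effort becomes $O(d^{3/2})$ for the first estimator and $O(d^2)$ for the
second. These orders are optimal for the particle system.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Evolving probability measures}
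Consider strictly positive probability measures
$\mu_t\propto\exp(-\UU_t)\,\mu_0$, $t\ge0$, on a finite set $S$. A sequential
Monte Carlo (SMC) method estimates the integrals $\mu_t(f)=\int f\,d\mu_t$ from
the functions $\UU_t$ and from samples of $\mu_0$. The change of the measures
is described by the centred functions
\[
H_t:=-\partial_t\log\mu_t=\partial_t\UU_t-\mu_t(\partial_t\UU_t).
\]
We study the method analysed by Eberle and Marinelli \cite{EM}, and ask how
much mixing is needed for its output to be as accurate as independent samples
from $\mu_t$.

\subsection{Particle system approximation}
Let $\L_t$ be Markov generators on $S$ in detailed balance with $\mu_t$, with
Dirichlet forms $\EE_t(f,g)=-\mu_t(f\L_tg)$ and $\EE_t(f)=\EE_t(f,f)$, and let
$\lambda_t\ge0$ be intensities. We take $\partial_t\UU_t$, $\L_t$ and
$\lambda_t$ to be piecewise continuous in $t$. The particle system
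$X_t=(X_t^1,\dots,X_t^N)$ starts from $\mu_0^{\otimes N}$ and has generator
\[
\L_t^N\varphi(x)=\lambda_t\sum_{i=1}^N\L_t^{(i)}\varphi(x)
+\frac1N\sum_{i,j=1}^N\big(H_t(x_i)-H_t(x_j)\big)^+
\big(\varphi(x^{i\to j})-\varphi(x)\big).
\]
Here $\L_t^{(i)}$ acts on the $i$-th coordinate, and $x^{i\to j}$ is $x$ with
$x_i$ replaced by $x_j$. The two estimators of $\mu_t$ are
\[
\eta_t^N=\frac1N\sum_{i=1}^N\delta_{X^i_t}\qquad\text{and}\qquad
\nu_t^N=Z_t\,\eta_t^N,\quad
Z_t=\exp\Big(-\int_0^t\eta_s^N(H_s)\,ds\Big).
\]
The weight $Z_t$ is the ratio of the usual estimate of the normalizing constant
to its true value. We measure the errors by
\begin{align*}
e_t^N(r,p)&:=\sup\big\{\|\eta_t^N(f)-\mu_t(f)\|_{\LL^r}:\
\|f\|_{L^p(\mu_t)}\le1\big\},\\
\varepsilon_t^{N,p}&:=\sup\big\{\E|\nu_s^N(f)-\mu_s(f)|^2:\
\|f\|_{L^p(\mu_s)}\le1,\ s\le t\big\},
\end{align*}
where $\|Y\|_{\LL^r}=(\E|Y|^r)^{1/r}$.

\subsection{Quantitative convergence bounds}\label{ss:lit}
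Let $\Poi_s$, $A_s$, $B_s$ and $\gamma_s$ be the best constants in
\begin{gather*}
\mu_s(f^2)\le\Poi_s\EE_s(f),\qquad -\mu_s(H_sf^2)\le A_s\EE_s(f),\qquad
\mu_s(H_sf)^2\le B_s\EE_s(f),\\
\operatorname{Ent}_{\mu_s}(g^2)\le2\gamma_s\EE_s(g),
\end{gather*}
for centred $f$ and arbitrary $g$. For a horizon $t$, put
$\omega=\sup_{s\le t}\osc(H_s)$ and
$K_t(q)=\int_0^t\|H_s\|_{L^q(\mu_s)}ds$. Theorem 2.6 of \cite{EM} concerns
$6<q<\infty$ and $4q/(q-2)<p<q$. It states that if
\begin{equation}\label{eq:EMhyp}
N\ge40\max(K_t(q),1),\qquad
\lambda_s\ge\max\Big(\frac p4A_s+\frac{p(p+3)}4\,tB_s,\
\frac{17}4a(p,q)\,\omega\gamma_s\Big)
\end{equation}
on $[0,t]$, with an explicit $a(p,q)\ge\log2$, then
\begin{equation}\label{eq:EMbound}
\varepsilon_t^{N,p}\le(2+8K_t(2))\,N^{-1}\big(1+16K_t(q)N^{-1}\big).
\end{equation}
Bounds for $\eta_t^N(f)$ are deduced from this. They involve the supremum norm
of $f$ and deteriorate with $t$.

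The $L^p$ approach was carried over to discrete time by Schweizer \cite{Sch},
and to mixtures by Lee and Santana-Gijzen \cite{LS}. These works use bounded
density ratios together with hyperbounds or log Sobolev inequalities. Marion,
Mathews and Schmidler \cite{MMS} and Le Fay, Chopin and Vihola \cite{LCV} allow
unbounded weights in discrete time samplers. They bound errors in probability,
for bounded test functions and for normalizing constants, with chain lengths or
sample sizes that grow with the horizon. For tempering they use about $\sqrt d$
intermediate distributions; see \cite{BCJ} for an earlier analysis as
$d\to\infty$. Time-uniform moment bounds of order $N^{-1/2}$ are known under
stability conditions that hold uniformly in the starting point
\cite{DMM,Rou,CC,JR}. Del Moral, Gerber and Jasra \cite{DGJ} recently obtained
them for unbounded potentials and test functions in time-homogeneous discrete
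time models, under Lyapunov and ground state conditions. Their constants depend
on the model through these conditions.

This leaves three questions about \eqref{eq:EMhyp} and \eqref{eq:EMbound}.
\begin{itemize}
\item Are the log Sobolev inequality, the bound on the oscillations and the
restriction $p>4$ needed?
\item Is there a bound for $\eta_t^N$ that depends neither on the horizon nor
on the model, and that holds for every $N$?
\item What is the true dependence on the dimension for product measures?
\end{itemize}
We answer all three. We use the martingale framework of \cite{DMM,EM}, and
energy estimates for Feynman--Kac propagators of the kind developed in
\cite{JMAA}. The main new step is an energy estimate for the density of the
\emph{mean} of the empirical distribution. The equation for this density is not
closed, because it involves the joint law of two particles. However, both
marginals of that law are the unknown itself, and a rearrangement inequality
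closes the estimate. Suitably reweighted, the same argument gives exponential
moments of $\int\eta_s^N(|H_s|)\,ds$. These take the place of a uniform bound
on $H_s$.

\subsection{Outline}
Section \ref{sec:mr} contains the results and examples. Section \ref{sec:var}
derives variance identities, and Section \ref{sec:lp} the $L^p$ estimates. They
are combined in Section \ref{sec:pf} to prove the upper bounds. The
counterexamples are constructed in Section \ref{sec:ce}, and the lower bounds
for product measures are proved in the Appendix.

\section{Main results}\label{sec:mr}

\subsection{An expression for the variance}
Given $t$ and $f$, let $g_s=q_{s,t}f$ solve the backward equation
\[
-\partial_sg_s=\lambda_s\L_sg_s-H_sg_s,\qquad g_t=f.
\]
Differentiation shows that $\mu_s(g_s)=\mu_t(f)$ for $s\le t$. Set
\begin{align*}
Q_s&=\eta_s^N(g_s)^2-N^{-1}\eta_s^N(g_s^2),\\
R_s&=2\iint\big(H_s(x)-H_s(y)\big)^+g_s(y)\big(g_s(y)-g_s(x)\big)\,
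\eta_s^N(dx)\,\eta_s^N(dy).
\end{align*}

\begin{prop}\label{pr:var}
We have $\E\,\nu_t^N(f)=\mu_t(f)$ and
\begin{equation}\label{eq:varnu}
N\var\big(\nu_t^N(f)\big)=\E\big[Z_t^2\eta_t^N(f^2)\big]-\mu_t(f)^2
+\int_0^t\E[Z_s^2R_s]\,ds.
\end{equation}
If $\mu_t(f)=0$, then
\begin{equation}\label{eq:vareta}
N\,\E\big[\eta_t^N(f)^2\big]=\E\big[\eta_t^N(f^2)\big]
+\int_0^t\E\big[2N\eta_s^N(H_s)Q_s+R_s\big]\,ds.
\end{equation}
\end{prop}

Formula \eqref{eq:varnu} is a reformulation of \cite[Proposition 2.1]{EM}. The
use of the off-diagonal statistic $Q_s$ follows \cite{CDG}.

\subsection{Quantitative error bounds}
For a function $\phi$ on $S$, let $\phi^*$ be the non-increasing function on
$(0,1)$ that is distributed as $|\phi|$ is under $\mu_s$. The time $s$ will be
clear from the context. The \emph{rearranged Poincar\'e constant} $A_s^*$ is
the best constant in
\[
\int_0^1H_s^*\,(f^*)^2\le A_s^*\,\EE_s(f)\qquad\text{for all $f$ with }\mu_s(f)=0.
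\]
The left side is the largest value of $\E[|H_s(Y')|f(Y)^2]$ over all couplings
of two random variables $Y,Y'$ with law $\mu_s$. It appears because resampling
lets the value of $H_s$ at one particle act on another particle. Our only
assumption is
\begin{equation}\label{eq:H}
\lambda_s\ge\kappa A_s^*\qquad\text{for all }s\in[0,t].
\end{equation}

\begin{thm}\label{th:eta}
Let $2\le r<p<\infty$, and suppose that \eqref{eq:H} holds with
$\kappa\ge32p^2/(p-r)$. Then for every $N\ge1$ and every $f$ with $\mu_t(f)=0$,
\begin{align}
\|\eta_t^N(f)\|_{\LL^r}&\le C\,N^{-1/2}\,\|f\|_{L^p(\mu_t)},\label{eq:eta1}\\
\big|N\,\E\big[\eta_t^N(f)^2\big]-\var_{\mu_t}(f)\big|
&\le C\,\kappa^{-1}\,\|f\|_{L^p(\mu_t)}^2.\label{eq:eta2}
\end{align}
The constant $C$ depends only on $p$ and $r$.
\end{thm}

In particular, $C$ does not depend on $t$, $N$, $\kappa$ or the model. For the
reweighted estimator the relevant quantity is $K_t/\kappa$, where
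$K_t:=K_t(1)$.

\begin{thm}\label{th:nu}
Let $2<p<\infty$, and suppose that \eqref{eq:H} holds with
$\kappa\ge32p^2/(p-2)$. Then for every $N\ge2$ and every $f$,
\[
\big|N\var\big(\nu_t^N(f)\big)-\var_{\mu_t}(f)\big|
\le\frac{C(1+K_t)}{\kappa}\exp\Big(\frac{CK_t}{\kappa N}\Big)\,
\|f\|^2_{L^p(\mu_t)},
\]
where $C$ depends only on $p$. In particular, for another such constant $C'$,
\[
\varepsilon_t^{N,p}\le N^{-1}\big(1+C'(1+K_t)/\kappa\big)\qquad
\text{whenever }N\ge\max(2,K_t/\kappa).
\]
\end{thm}

\subsection{Non-asymptotic bounds from Poincar\'e or log Sobolev inequalities}
Put $\|H_s\|_{\exp}=\inf\{\sigma>0:\mu_s(e^{|H_s|/\sigma})\le e\}$.

\begin{coroll}\label{co:main}
The conclusions of Theorems \ref{th:eta} and \ref{th:nu} hold, for the same
values of $\kappa$, if
\[
\lambda_s\ge\kappa\min\big(\Poi_s\|H_s\|_{\sup},\ 3\gamma_s\|H_s\|_{\exp}\big)
\qquad\text{for all }s\in[0,t].
\]
\end{coroll}

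\begin{rmk}
Both $\Poi_s\le\gamma_s$ and $\|H_s\|_{\sup}\le\omega$ hold. Hence, up to a
universal factor in $\lambda_s$, condition \eqref{eq:EMhyp} implies
\eqref{eq:H} with $\kappa=256$, which suffices for all $p\ge4$. Up to numerical
constants, Theorem \ref{th:nu} therefore contains \eqref{eq:EMbound}. It
replaces $K_t(2)$ and $K_t(q)$ by $K_t(1)/\kappa$, and it removes the horizon
from the condition on $\lambda_s$. We have not tracked the value of $C$, so the
explicit bound \eqref{eq:EMbound} can be numerically better in small examples.
\end{rmk}

\subsection{Scope and examples}
One would like to take $p=r$ in Theorem \ref{th:eta} and $p=2$ in Theorem
\ref{th:nu}. One would also like to replace $A_s^*$ by the ordinary weighted
Poincar\'e constant $\bar A_s\ge A_s$, that is, the best constant in
$\mu_s(|H_s|f^2)\le\bar A_s\EE_s(f)$ for centred $f$. Neither is possible.
Below, a \emph{model} is a choice of $S$, of $t$, and of
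$(\mu_s,\L_s,\lambda_s)_{s\le t}$.

\begin{thm}\label{th:sharp}
Fix $\kappa\ge1$ and $q\in[1,\infty)$.
\begin{itemize}
\item[(i)] Let $N\ge1$ and $r\ge2$. Each of $e_t^N(r,r)$ and
$\varepsilon_t^{N,2}$ is unbounded over the models with $K_t(q)\le1$ and
$\lambda_s\ge\kappa\omega\gamma_s$ on $[0,t]$.
\item[(ii)] Let $N\ge2$. Then $\var(\nu_t^N(1))$ is unbounded over the models
with $K_t(q)\le1$ and
\[
\lambda_s\ge\kappa\big(\bar A_s+tB_s+\Poi_s\|H_s\|_{L^q(\mu_s)}\big)
\quad\text{on }[0,t].
\]
So is $e_t^N(2,p)$, provided that $2\le p<\infty$ and $1-(3/4)^N>2^{-2/p}$.
\end{itemize}
\end{thm}

By (ii), the term $\omega\gamma_s$ cannot simply be deleted from
\eqref{eq:EMhyp}. Nor can $\|H_s\|_{\sup}$ be replaced by an $L^q$ norm in
Corollary \ref{co:main}.

\subsection*{Example. Product measures}
As in \cite[Example 2]{EM}, let $\mu_s$ be a product of $d$ measures, and let
$\L_s$ generate the product dynamics. Then $H_s(x)=\sum_iH_s^{(i)}(x_i)$.
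Assume that $\osc(H_s^{(i)})\le1$ and that the log Sobolev constants of the
factors are at most $\gamma$. Then $\gamma_s\le\gamma$ by tensorization
\cite{SC}. Hoeffding's lemma gives $\mu_s(e^{|H_s|/\sqrt d})\le2e^{1/8}<e$, and
$K_t\le t\sqrt d/2$. For a constant intensity $\lambda\ge768\gamma\sqrt d$ we
may take $\kappa=\lambda/(3\gamma\sqrt d)$ in Corollary \ref{co:main}, and we
obtain
\[
\sup_{t\ge0}e_t^N(2,4)^2\le\frac CN,\qquad
\varepsilon_t^{N,4}\le\frac CN\Big(1+\frac{\gamma td}{\lambda}\Big)
\exp\Big(\frac{C\gamma td}{N\lambda}\Big),
\]
with a universal $C$. Following \cite{EM}, we count the effort per unit of time
as $N\lambda d$. For fixed precision and $t\le1$, it is $O(d^{3/2})$ for
$\eta_t^N$ and $O(d^2)$ for $\nu_t^N$. The bound in \cite{EM} is $O(d^3)$. The
next result shows that the new orders cannot be improved.

\begin{prop}\label{pr:low}
Let $S=\{0,1\}^d$, $U(x)=\sum_ix_i$ and $\mu_t\propto e^{-tU}$ for $t\in[0,1]$.
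Let $\L_t$ resample each coordinate from its marginal at rate one, and let
$\lambda_t=\lambda\ge1$.
\begin{itemize}
\item[(i)] If $\lambda^2\log N\le10^{-6}d$, then
$\sup_{t\le1}\big(\E\,\eta_t^N(U)-\mu_t(U)\big)\ge10^{-4}d/\lambda$.
\item[(ii)] For every $N$, $\E[\nu_1^N(1)^2]\ge\exp\big(d/(200N\lambda)\big)$.
\end{itemize}
\end{prop}

Here $\|U-\mu_t(U)\|_{L^p(\mu_t)}\le C_p\sqrt d$. A bound on
$\sup_{t\le1}e_t^N(2,p)$ that is uniform in $d$ thus requires
$\lambda\ge c\sqrt{d/\log(2N)}$, and hence $N\lambda d\ge c'd^{3/2}$. By (ii),
a bound on $\varepsilon_1^{N,p}$ requires $N\lambda d\ge c\,d^2$.

\subsection{Open problems}
1) We do not know the smallest admissible $\kappa$ in Theorems \ref{th:eta} and
\ref{th:nu}.

\noindent 2) The counterexample for $\eta_t^N$ in Theorem \ref{th:sharp}(ii)
concerns $p<\infty$. It does not decide whether $\bar A_s$ suffices for bounded
test functions.

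\noindent 3) Condition \eqref{eq:H} is global. We do not treat the local mixing
setting of \cite[Theorem 2.10]{EM}, or discrete time.

\section{Variances of empirical averages}\label{sec:var}
From now on we omit the superscript $N$, and we omit the time index when there
is no ambiguity. Differential relations are understood off the finitely many
discontinuities of the coefficients. Let $\GG=\partial_s+\L_s^N$,
$\Gamma(g)=\L g^2-2g\L g$, and
\[
T\phi(x)=\int\big(H(x)-H(y)\big)^+\big(\phi(y)-\phi(x)\big)\,\eta(dy).
\]
The generator maps $\phi(X^i)$ to $(\lambda\L\phi+T\phi)(X^i)$. Symmetrization
gives $\eta(T\phi)=\eta(H)\eta(\phi)-\eta(H\phi)$. Therefore, as in
\cite[Lemma 3.1]{EM},
\begin{equation}\label{eq:gen}
\L^N\eta(\phi)=\eta(\lambda\L\phi-H\phi)+\eta(H)\eta(\phi).
\end{equation}

\begin{proof}[Proof of Proposition \ref{pr:var}]
By \eqref{eq:gen} and the backward equation, $\GG\eta(g)=\eta(H)\eta(g)$. Hence
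$Z_s\eta_s(g_s)$ is a martingale, and $\nu_t(f)$ is unbiased. Adding the
squared jumps of $\eta(g)$ gives
\begin{equation}\label{eq:square}
\GG\,\eta(g)^2=2\eta(H)\eta(g)^2+\frac\lambda N\eta(\Gamma(g))
+\frac1N\iint(H(x)-H(y))^+(g(y)-g(x))^2\,\eta(dx)\eta(dy).
\end{equation}
Applying \eqref{eq:gen} to $g^2$ gives
\[
\GG\,\eta(g^2)=\lambda\eta(\Gamma(g))+\eta(Hg^2)+\eta(H)\eta(g^2)
=\lambda\eta(\Gamma(g))+2\eta(H)\eta(g^2)-\eta(Tg^2).
\]
Since $(v-u)^2+v^2-u^2=2v(v-u)$, it follows that $\GG Q=2\eta(H)Q+R/N$.
Moreover $\E Q_0=(1-1/N)\mu_t(f)^2$. Dynkin's formula for $Z_s^2Q_s$ and for
$Q_s$ yields \eqref{eq:varnu} and \eqref{eq:vareta}.
\end{proof}

For $\theta\in\{0,2\}$ define a density $\varrho_s$ by
$\mu_s(\varrho_s\phi)=\E[Z_s^\theta\eta_s(\phi)]$. By \eqref{eq:gen} and
$\partial_s\mu_s=-H_s\mu_s$,
\begin{equation}\label{eq:rho0}
\mu(\phi\,\partial_s\varrho)=-\lambda\EE(\varrho,\phi)
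+(1-\theta)\,\E[Z^\theta\eta(H)\eta(\phi)].
\end{equation}
Put $z_s=\E Z_s^\theta$, $\hat\E_s=\E[Z_s^\theta\,\cdot\,]/z_s$ and
$\rho_s=\varrho_s/z_s$. Then $\rho_s$ is a probability density, $\rho_0=1$, and
$(\log z_s)'=-\theta\mu(\rho H)$. Consequently
\begin{equation}\label{eq:rho}
\mu(\phi\,\partial_s\rho)=-\lambda\EE(\rho,\phi)
+(1-\theta)\,\hat\E[\eta(H)\eta(\phi)]+\theta\mu(\rho H)\mu(\rho\phi).
\end{equation}
For $\theta=0$, exchangeability shows that $\rho_s\mu_s$ is the law of $X_s^1$.

\section{$L^p$ estimates}\label{sec:lp}
Throughout this section we assume \eqref{eq:H}. Write $\|\cdot\|_b$ for the
norm of $L^b(\mu_s)$, and set
\[
h_s=\mu_s(|H_s|),\qquad
[\phi]_b=\Big(\int_0^1H_s^*\,(\phi^*)^b\Big)^{1/b}.
\]

\subsection{Two functional inequalities}
The first is a form of the Hardy--Littlewood inequality.

\begin{lemma}\label{lm:rearr}
Let $\pi$ be a measure on $S\times S$ with both marginals equal to $\sigma\mu$.
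Then
\[
\int|\phi(x)\psi(y)|\,\pi(dx,dy)\le\int_0^1\sigma^*\phi^*\psi^*.
\]
In particular, let $\xi$ be a random probability measure and $W\ge0$ a random
variable with $\E[W\xi]=\sigma\mu$. Then $\E[W\xi(|\phi|)\xi(|\psi|)]$ and
$\E[W\xi(|\phi\psi|)]$ are both at most $\int_0^1\sigma^*\phi^*\psi^*$.
\end{lemma}

\begin{proof}
By the layer cake formula we may take $\phi=1_D$ and $\psi=1_{D'}$. Then
\[
\pi(D\times D')\le\min\big(\mu(\sigma1_D),\mu(\sigma1_{D'})\big)
\le\int_0^{\mu(D)\wedge\mu(D')}\sigma^*.
\]
For the last assertion, take $\pi=\E[W\xi\otimes\xi]$, or take the image of
$\sigma\mu$ on the diagonal.
\end{proof}

For $\sigma=1$, equality holds for the monotone coupling. Thus $[\phi]_b^b$ is
the maximum of $\int|\phi(x)|^b|H(y)|\,d\pi$ over all couplings $\pi$ of $\mu$
with itself. It follows that $[\,\cdot\,]_b$ is a seminorm, and that
\begin{equation}\label{eq:basic}
[1]_b^b=h,\qquad h\|\phi\|_b^b\le[\phi]_b^b,\qquad
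\mu(|H||\phi|^b)\le[\phi]_b^b.
\end{equation}
Assumption \eqref{eq:H} reads
$\kappa[\phi-\mu(\phi)]_2^2\le\lambda\EE(\phi)$. We need an $L^b$ version of
it. Write $u\sg{\alpha}=|u|^\alpha\operatorname{sgn}u$.

\begin{lemma}\label{lm:poi}
If $b\ge2$ and $\mu(u)=0$, then
$b\lambda\,\EE(u,u\sg{b-1})\ge\frac\kappa2[u]_b^b$.
\end{lemma}

\begin{proof}
Let $\psi=u\sg{b/2}$. We first show that
$|\mu(\psi)|\le\|\psi-\mu(\psi)\|_1$. By scaling we may assume
$\mu(\psi)=1$. For every real $v$ we have $2(1-v\sg{b/2})^+\ge1-v$, as one
checks separately for $v<0$, $0\le v\le1$ and $v>1$. Hence
\[
\|\psi-1\|_1=2\mu\big((1-\psi)^+\big)\ge\mu(1-u)=1,
\]
as claimed. By \eqref{eq:basic},
$[\psi]_2\le[\psi-\mu(\psi)]_2+\sqrt h\,|\mu(\psi)|\le2[\psi-\mu(\psi)]_2$.
Therefore
\[
\kappa[u]_b^b=\kappa[\psi]_2^2\le4\lambda\EE(\psi)
\le\frac{b^2}{b-1}\,\lambda\EE(u,u\sg{b-1}).
\]
The last step is the Stroock--Varopoulos inequality, which follows from
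$(\int_v^w|x|^{b/2-1}dx)^2\le(w-v)\int_v^w|x|^{b-2}dx$. Finally
$b^2/(b-1)\le2b$.
\end{proof}

\subsection{Propagators and mean densities}
Fix $t>0$. Choose $t=s_0>s_1>\dots>s_{n+1}=0$ such that each interval
$I_k=[s_{k+1},s_k]$ satisfies $\int_{I_k}h_s\,ds\le1/\kappa$, with equality for
$k<n$. Then $n\le\kappa K_t$. For a time-dependent function $u$ put
\[
\|u\|_{b,k}=\sup_{s\in I_k}\|u_s\|_b
+\Big(\kappa\int_{I_k}[u_s]_b^b\,ds\Big)^{1/b}.
\]
This is a norm with $\|1\|_{b,k}\le2$. The measure $\kappa H_s^*(w)\,ds\,dw$ on
$I_k\times(0,1)$ has mass at most one. So H\"older's inequality gives
\begin{equation}\label{eq:holder}
\int_{I_k}\int_0^1H_s^*\rho_s^*(u_s^*)^\ell\,ds
\le\kappa^{-1}\|\rho\|_{b,k}\|u\|_{p,k}^\ell
\qquad\text{if }\ell\ge0,\quad\frac1b+\frac\ell p\le1.
\end{equation}

\begin{prop}\label{pr:lp}
Let $b\ge2$ and $\kappa\ge14b$. For $0\le k\le n$,
\begin{itemize}
\item[(i)] $\|q_{\cdot,t}f\|_{b,k}\le3e^{-k/(4b)}\|f\|_{L^b(\mu_t)}$ if
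$\mu_t(f)=0$;
\item[(ii)] $\|q_{\cdot,t}1-1\|_{b,k}\le96b/\kappa$;
\item[(iii)] $\|\rho-1\|_{b,k}\le96b/\kappa$, for $\theta\in\{0,2\}$ and every
$N$.
\end{itemize}
\end{prop}

\begin{proof}
Let $c=\mu_t(f)$, $u_s=q_{s,t}f-c$ and $y(s)=\|u_s\|_b^b$. Then $u_s$ is
centred. By the backward equation, Lemma \ref{lm:poi} and \eqref{eq:basic},
\begin{align}
-y'&=-b\lambda\EE(u,u\sg{b-1})-(b-1)\mu(H|u|^b)-bc\,\mu(Hu\sg{b-1})\notag\\
&\le-\tfrac\kappa4[u]_b^b+b|c|\,h^{1/b}[u]_b^{b-1}.\label{eq:back}
\end{align}
If $c=0$, then $-y'\le-\kappa hy/4$, so that $y\le y(s_k)\le e^{-k/4}y(t)$ on
$I_k$. Integrating \eqref{eq:back} gives
$\kappa\int_{I_k}[u]_b^b\le4y(s_k)$. This proves (i).

For (iii), let $u=\rho-1$, $y=\|u\|_b^b$ and $\phi=bu\sg{b-1}$. Then
$y'=-\mu(H|u|^b)+\mu(\phi\,\partial_s\rho)$. Lemma \ref{lm:rearr} applies to
each of the last two terms of \eqref{eq:rho}, and $\rho^*\le1+u^*$. Hence
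\[
y'\le[u]_b^b-\tfrac\kappa2[u]_b^b+3b\int_0^1H^*(1+u^*)(u^*)^{b-1}
\le-\tfrac\kappa4[u]_b^b+3b\,h^{1/b}[u]_b^{b-1},
\]
where we used $3b+1\le\kappa/4$. Put $\beta=24b/\kappa$. Since
$\beta h^{1/b}[u]_b^{b-1}\le\beta^bh+[u]_b^b$, we get
\[
y'\le-\tfrac\kappa8\big([u]_b^b-\beta^bh\big)\le-\tfrac\kappa8h\,(y-\beta^b).
\]
As $y(0)=0$, it follows that $y\le\beta^b$. Integrating the first inequality
over $I_k$ gives $\kappa\int_{I_k}[u]_b^b\le9\beta^b$. Thus
$\|u\|_{b,k}\le4\beta$.

For (ii), take $f=1$ in \eqref{eq:back}. Then $y(t)=0$, and the argument just
given applies with time reversed.
\end{proof}

\subsection{Exponential moments}
We need to control $H$ both along the population and along a single particle.
To do both at once, set
\[
\xi_s=\tfrac12\delta_{X_s^1}+\tfrac12\eta_s,\qquad
J_k=\int_{I_k}\xi_s(|H_s|)\,ds.
\]
Note that $\eta_s\le2\xi_s$ and $\E\xi_s=\E\eta_s$.

\begin{lemma}\label{lm:exp}
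If $\kappa\ge28$, then
$\E\exp\big(\tfrac\kappa4(J_k+\dots+J_j)\big)\le8e^{j-k+1}$ for
$0\le k\le j\le n$.
\end{lemma}

\begin{proof}
Let $v=s_{j+1}$. For $s\ge v$ put
$W_s=\exp(\frac\kappa4\int_v^s\xi(|H|))$ and $\sigma_s\mu_s=\E[W_s\xi_s]$. If
$\phi\ge0$, then $T\phi(x)\le|H(x)|\eta(\phi)+\eta(|H|\phi)$. Therefore
\[
\frac d{ds}\E[W\xi(\phi)]\le-\lambda\EE(\sigma,\phi)
+\Big(\frac\kappa4+2\Big)\E[W\xi(|H|)\xi(\phi)]+2\E[W\xi(|H|\phi)].
\]
The derivative of $\|\sigma_s\|_2^2$ equals $\mu(H\sigma^2)$ plus twice the
left side evaluated at $\phi=\sigma_s$. By Lemma \ref{lm:rearr},
\[
\frac d{ds}\|\sigma\|_2^2\le-2\lambda\EE(\sigma)
+\Big(\frac\kappa2+9\Big)[\sigma]_2^2
\le-2\lambda\EE(\sigma)+\kappa[\sigma]_2^2\le2\kappa h\|\sigma\|_2^2.
\]
The last step uses
$[\sigma]_2^2\le2[\sigma-\mu(\sigma)]_2^2+2h\mu(\sigma)^2$ and \eqref{eq:H}.
Now $\sigma_v$ is the density $\rho_v$ for $\theta=0$, so $\|\sigma_v\|_2\le8$
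by Proposition \ref{pr:lp}(iii). Hence
$\E W_{s_k}\le\|\sigma_{s_k}\|_2\le8e^{j-k+1}$.
\end{proof}

\section{Proofs of Theorems \ref{th:eta} and \ref{th:nu}}\label{sec:pf}
In this section $C$ denotes constants that depend only on $p$ and $r$. We first
bound the remainder in Proposition \ref{pr:var}.

\begin{lemma}\label{lm:R}
Assume \eqref{eq:H} with $\kappa\ge32p^2/(p-2)$. Let $\theta\in\{0,2\}$,
$c=\mu_t(f)$ and $u_s=q_{s,t}f-c$. Then
\begin{gather}
\int_{I_k}\hat\E_s\big[|R_s|+\eta_s(|H_s|)\eta_s(u_s^2)\big]\,ds
\le\frac C\kappa\big(|c|\,\|u\|_{p,k}+\|u\|_{p,k}^2\big),\label{eq:R}\\
\big|\hat\E_t[\eta_t(f^2)]-\mu_t(f^2)\big|
\le\frac C\kappa\|f\|_p^2.\label{eq:diag}
\end{gather}
\end{lemma}

\begin{proof}
Let $b=4p/(p-2)$. Then $\kappa\ge14b$ and $1/b+2/p\le1$. With $w=|c||u|+u^2$,
we have $|g(y)||g(y)-g(x)|\le\frac32(w(x)+w(y))$. Thus
$|R|\le6\eta(|H|w)+6\eta(|H|)\eta(w)$. Now \eqref{eq:R} follows from Lemma
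\ref{lm:rearr}, \eqref{eq:holder} and Proposition \ref{pr:lp}(iii). The left
side of \eqref{eq:diag} is $|\mu_t((\rho_t-1)f^2)|$, which is at most
$\|\rho_t-1\|_b\|f\|_p^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eta}]
Normalize so that $\|f\|_p=1$. Take $\theta=0$, and let $g_s=q_{s,t}f$ and
$Y_s=\eta_s(g_s)$. Define exponents by
\[
\frac1a=\frac14\Big(\frac1r-\frac1p\Big),\quad b=\frac a2,\quad
\frac1{r_1}=\frac1r-\frac1a,\quad\frac1{r_2}=\frac1r-\frac2a,\quad
\frac1\ell=\frac1r-\frac3a.
\]
Then $r<r_1<r_2<\ell<p$ and $1/b+\ell/p\le1$. The assumption on $\kappa$ gives
\begin{equation}\label{eq:kappa}
\kappa\ge8a=16b,\qquad\kappa\ge32p,\qquad
\frac8\kappa\le\frac1{4p}-\frac1{2p^2}.
\end{equation}
By Proposition \ref{pr:lp} and Lemma \ref{lm:exp},
\begin{equation}\label{eq:inputs}
\|g\|_{p,k}\le3e^{-k/(4p)},\qquad\|\rho\|_{b,k}\le C,\qquad
\|J_k\|_{\LL^a}\le C/\kappa.
\end{equation}

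\emph{Step 1: one particle.} The processes
\[
M_s^i=g_s(X_s^i)-g_0(X_0^i)-\int_0^s(Hg+Tg)(X_v^i)\,dv
\]
are martingales. We claim that
\begin{equation}\label{eq:one}
\|M^1_{s_k}-M^1_{s_{k+1}}\|_{\LL^{r_2}}\le Ce^{-k/(4p)}.
\end{equation}
For the boundary terms we use
$\E|g_s(X_s^1)|^\ell\le\|\rho_s\|_b\|g_s\|_p^\ell$ and \eqref{eq:inputs}. For
the drift, note that
\[
|(Hg+Tg)(X^1)|\le4\xi(|Hg|)+4\xi(|H|)\xi(|g|).
\]
Its integral over $I_k$ is thus at most $4\int|g|\,d\Lambda$, where
\[
\Lambda(ds,dx)=\big(|H_s(x)|+\xi_s(|H_s|)\big)\,\xi_s(dx)\,ds
\]
is a random measure on $I_k\times S$ of mass $2J_k$. H\"older's inequality,
first for $\Lambda$ and then with $1/r_2=1/a+1/\ell$, gives
\[
\Big\|\int|g|\,d\Lambda\Big\|_{\LL^{r_2}}
\le\|2J_k\|_{\LL^a}^{1-1/\ell}\Big(\E\int|g|^\ell d\Lambda\Big)^{1/\ell}.
\]
By Lemma \ref{lm:rearr} and \eqref{eq:holder}, the expectation is at most
$2\kappa^{-1}\|\rho\|_{b,k}\|g\|_{p,k}^\ell$. Together with \eqref{eq:inputs},
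this proves \eqref{eq:one}.

\emph{Step 2: averaging.} Let $M=N^{-1}\sum_iM^i$ and
$\Delta_k=\sup_{s\in I_k}|M_s-M_{s_{k+1}}|$. Let $V$ and $V^i$ be the sums of
the squared jumps of $M$ and $M^i$ over $(s_{k+1},s_k]$. These are the
quadratic variations, since the martingales have finite variation. No two
particles jump at the same time, so $V=N^{-2}\sum_iV^i$. The
Burkholder--Davis--Gundy inequalities \cite[Theorem 26.12]{Kal} and Doob's
inequality show that, for a martingale started at zero, the $\LL^{r_2}$ norms
of its supremum, of its final value and of the square root of its quadratic
variation are comparable. We use this for $M$ and for $M^1$. By Minkowski's
inequality and exchangeability,
\[
\|\Delta_k\|_{\LL^{r_2}}\le C\|V\|_{\LL^{r_2/2}}^{1/2}
\le CN^{-1/2}\|V^1\|_{\LL^{r_2/2}}^{1/2}\le CN^{-1/2}e^{-k/(4p)}.
\]
Set $\Delta_{n+1}=|Y_0|$ and $J_{n+1}=0$. Since $Y_0$ is an average of
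independent centred variables, the Marcinkiewicz--Zygmund inequality extends
this bound on $\Delta_k$ to $k=n+1$.

\emph{Step 3: propagation.} We have $dY=\eta(H)Y\,ds+dM$. Let
$\bar Y_k=\sup_{I_k}|Y|$. Gronwall's lemma gives
$\bar Y_k\le e^{2J_k}(|Y_{s_{k+1}}|+\Delta_k)$ pathwise, and hence
\[
\bar Y_k\le\sum_{j=k}^{n+1}e^{2(J_k+\dots+J_j)}\Delta_j.
\]
Since $a\le\kappa/8$, Lemma \ref{lm:exp} bounds the $\LL^a$ norm of the
exponential factor by $(8e^{j-k+1})^{8/\kappa}$. H\"older's inequality with
$1/r_1=1/a+1/r_2$ and the last part of \eqref{eq:kappa} yield
\begin{equation}\label{eq:Y}
\|\bar Y_k\|_{\LL^{r_1}}\le\frac C{\sqrt N}\sum_{j\ge k}
e^{8(j-k)/\kappa}e^{-j/(4p)}\le\frac C{\sqrt N}\,e^{-k/(4p)}.
\end{equation}
The case $k=0$ gives \eqref{eq:eta1}.

\emph{Step 4: the leading term.} To prove \eqref{eq:eta2} we may take $r=2$. In
\eqref{eq:vareta} we have $NQ=NY^2-\eta(g^2)$. Lemma \ref{lm:R} with $c=0$ and
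\eqref{eq:inputs} give
\[
\big|N\,\E Y_t^2-\mu_t(f^2)\big|\le\frac C\kappa
+4N\sum_{k=0}^n\E[J_k\bar Y_k^2].
\]
Since $2/a+2/r_1=1$, \eqref{eq:inputs} and \eqref{eq:Y} show that
$N\E[J_k\bar Y_k^2]\le C\kappa^{-1}e^{-k/(2p)}$. Summing over $k$ completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nu}]
Take $\theta=2$, so that $z_s=\E Z_s^2\ge1$. We first apply \eqref{eq:varnu} to
$f=1$. By Lemma \ref{lm:R} and Proposition \ref{pr:lp}(ii),
\[
(N-1)(z_t-1)=\int_0^tz_s\,\hat\E_s[R_s]\,ds
\le\frac C{\kappa^2}\sum_{k=0}^n\sup_{I_k}z.
\]
We have $|(\log z)'|\le2\mu(\rho|H|)$. By Lemma \ref{lm:rearr},
\eqref{eq:holder} with $\ell=0$ and Proposition \ref{pr:lp}(iii), the integral
of this over $I_k$ is at most $C$. So $\sup_{I_k}z\le C\inf_{I_k}z$. It follows
that $\sup_{I_n}z\le C$, and that $\sup_{I_k}z\le C\kappa\int_{I_k}h_sz_s\,ds$
for $k<n$. Therefore
\[
z_t-1\le\frac C{\kappa N}\Big(1+\int_0^th_sz_s\,ds\Big).
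\]
The same inequality holds at all earlier times. With
$F=\exp(CK_t/(\kappa N))$, Gronwall's lemma gives
\begin{equation}\label{eq:z}
\sup_{s\le t}z_s\le CF,\qquad0\le z_t-1\le\frac{C(1+K_t)F}{\kappa N}.
\end{equation}

Now let $\|f\|_p\le1$ and $c=\mu_t(f)$. The function $u_s=q_{s,t}f-c$ equals
$q_{s,t}(f-c)+c\,(q_{s,t}1-1)$. By Proposition \ref{pr:lp},
$\|u\|_{p,k}\le C(e^{-k/(4p)}+\kappa^{-1})$. From \eqref{eq:R}, \eqref{eq:z}
and $n\le\kappa K_t$ we obtain
\[
\int_0^t\E[Z_s^2|R_s|]\,ds\le\frac{CF}\kappa\sum_{k=0}^n
\Big(e^{-k/(4p)}+\frac1\kappa\Big)\le\frac{C(1+K_t)F}\kappa.
\]
By \eqref{eq:diag} and \eqref{eq:z}, the same bound holds for
$|z_t\hat\E_t[\eta_t(f^2)]-\mu_t(f^2)|$. The theorem follows from
\eqref{eq:varnu}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:main}]
Clearly $A^*\le\|H\|_{\sup}\Poi$. Let $f$ be centred, let $\pi$ be a coupling
of $\mu$ with itself, and let $\sigma>\|H\|_{\exp}$. The entropy inequality
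under $\pi$ and the bound $\Poi\le\gamma$ (see \cite{SC}) give
\[
\frac1\sigma\int f(x)^2|H(y)|\,d\pi\le\operatorname{Ent}_\mu(f^2)
+\mu(f^2)\log\mu(e^{|H|/\sigma})\le3\gamma\,\EE(f).
\]
Hence $A^*\le3\gamma\|H\|_{\exp}$, and \eqref{eq:H} holds.
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}\label{sec:ce}

\subsection{The endpoint}
Fix $t>0$ and $\theta\in\{0,2\}$. Let $\mu_0$ be uniform on $S=\{-1,1\}^d$, and
put
\[
\Sigma(x)=\sum_ix_i,\qquad D=\{\Sigma>d^{2/3}\},\qquad
\UU_s=(1-\theta)\,s\,1_D.
\]
Then $\omega=1$ and $(1-\theta)H_s=1_D-\mu_s(D)$. As $d\to\infty$, both
$\sup_{s\le t}\mu_s(D)$ and $K_t(q)$ tend to zero. Let $\L_s$ jump from $x$ to
each neighbour $y$ at rate $\min(1,\mu_s(y)/\mu_s(x))$. We have
$\gamma_0=1/2$ in every dimension \cite{SC}, and the Holley--Stroock
perturbation argument \cite{HS} gives $\gamma_s\le e^s\gamma_0$. So the
intensity $\lambda=\kappa e^t$ is admissible for all $d$.

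If $\eta_s(x)>0$, then $\eta_s(D)\ge1_D(x)/N$. Taking $\phi=1_{\{x\}}$ in
\eqref{eq:rho0} therefore gives
\[
\partial_s\varrho_s\ge\lambda\L_s\varrho_s
+\big(N^{-1}1_D-\mu_s(D)\big)\varrho_s,\qquad\varrho_0=1.
\]
Let $\hat X$ be the chain with generators $\lambda\L_{t-s}$ started at
$\mathbf 1=(1,\dots,1)$. By comparison and the Feynman--Kac formula,
\[
\varrho_t(\mathbf 1)\ge\E\exp\int_0^t\big(N^{-1}1_D(\hat X_s)-\mu_{t-s}(D)\big)ds.
\]
While $\Sigma(\hat X_s)>d^{2/3}+2$, this chain flips its coordinates
independently at rate $\lambda$. For independent flips, $e^{2\lambda s}\Sigma/d$
is a martingale with mean one and variance at most $e^{4\lambda t}/d$. By
Doob's inequality, $\hat X$ stays in $D$ during $[0,t]$ with probability
tending to one. Thus $\liminf_d\varrho_t(\mathbf 1)\ge e^{t/N}$.

Let $f=1_{\{\mathbf 1\}}$. Then $\eta_t(f)$ is either zero or at least $1/N$,
so
\[
\E[Z_t^\theta\eta_t(f)^r]\ge N^{1-r}\varrho_t(\mathbf 1)\,\|f\|_r^r.
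\]
Moreover $\mu_t(f)/\|f\|_r\to0$. For $\theta=0$ we get
$\liminf_de_t^N(r,r)^r\ge N^{1-r}e^{t/N}$. For $\theta=r=2$ we get
$\liminf_d\varepsilon_t^{N,2}\ge e^{t/N}/N$. Since $t$ is arbitrary, (i)
follows.\qed

\subsection{The rearrangement}
In this example the whole population is carried along a sequence of rare states
$x_1,x_2,\dots$. At each of these states $H$ is nearly zero while the particles
wait there, so that $\bar A_s$ does not force them to leave.

\emph{The model.} Let $S$ consist of a point $o$ and of the columns
$S_k=\{k\}\times\{1,\dots,m\}$, $1\le k\le n+1$. Write $(k,0)=o$ and
$x_k=(k,m)$. For $\delta\le1/4$ let $\mu_0(k,j)=2^{-k}\delta^j\mu_0(o)$. Take
$\lambda_s=1$. At all times a particle is refreshed at rate $\epsilon$, that
is, it jumps to an independent sample from $\mu_s$. The interval $[0,t]$
consists of $n$ cycles, and cycle $k$ has three phases.
\begin{enumerate}
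\item For one unit of time, $\partial_s\UU_s=0$. There are jumps
$x_k\to x_{k+1}$ at rate $1/2$ and $x_{k+1}\to x_k$ at rate $1$.
\item For a time $\tau$, $\partial_s\UU_s=-1_{S_k}$.
\item For a time $\tau'$, $\partial_s\UU_s=1_{S_k}$.
\end{enumerate}
In phases 2 and 3 there are jumps $(k,j)\to(k,j-1)$ at rate $L=16\kappa$, and
reverse jumps at the rates prescribed by detailed balance. Detailed balance
also holds in phase 1, because $\UU_s$ still vanishes on $S_k\cup S_{k+1}$.

We will fix $\tau,\tau'$, then $m,\epsilon$, then a constant $C_0$, and finally
let $\delta\to0$ with $n=\lceil C_0\log(1/\delta)\rceil$. In this limit
$t=O(\log(1/\delta))$ and $\mu_s(S\setminus\{o\})\le2\delta e^\tau$.

\emph{The hypotheses.} Refreshment gives $\Poi_s\le1/\epsilon$. Thus $K_t(q)$,
$\Poi_s\|H_s\|_q$ and $tB_s\le t\Poi_s\var_{\mu_s}(H_s)$ all tend to zero,
uniformly in $s$. In phase 1 we have $\bar A_s=0$. In phases 2 and 3 put
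$d_j=f(k,j)-f(k,j-1)$. Then
\[
\mu_s(k,j)^{1/2}|f(k,j)-f(o)|\le\sum_{i\le j}\delta^{(j-i)/2}\mu_s(k,i)^{1/2}|d_i|.
\]
Young's convolution inequality yields the Hardy inequality
$\mu_s(1_{S_k}(f-f(o))^2)\le4\EE_s(f)/L$. Also $|H_s|\le1_{S_k}+\mu_s(S_k)$,
and $f(o)^2\le2\mu_s(f^2)$ for small $\delta$. Hence
\[
\bar A_s\le8/L+5\mu_s(S_k)/\epsilon=1/(2\kappa)+o(1).
\]
So the hypotheses in (ii) hold for small $\delta$.

\emph{One cycle.} Suppose that all particles are at $x_k$ when cycle $k$
begins. We construct the process from independent Poisson clocks. Each particle
has a refreshment clock, clocks for phase 1, and a clock of rate $2L$ that
drives its moves from sites of $S_k$ in phases 2 and 3. In those phases each
ordered pair $(i,j)$ also has a clock of rate $1/N$. When it rings, $X^i$ is
replaced by $X^j$ if $H(X^i)>H(X^j)$.

Call the cycle \emph{regular} if no refreshment clock rings and the clocks of
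rate $2L$ ring fewer than $m$ times in total. Given $\tau$ and $\tau'$, this
has probability at least $1-\zeta$, where $\zeta>0$ can be made arbitrarily
small by the choice of $m$ and $\epsilon$. In a regular cycle all particles
remain in $S_k\cup\{x_{k+1}\}$. Which of them are in $S_k$ is then determined
by the phase 1 clocks and the pair clocks, and these are independent of
regularity. In particular, the particles end phase 1 at $x_{k+1}$
independently, each with probability $(1-e^{-3/2})/3>1/4$. Call the cycle
\emph{successful} if it ends with all particles at $x_{k+1}$. Initially, all
particles are at $x_1$ with probability at least $(\delta^m/4)^N$.

\emph{The estimator $\nu_t^N$.} Take $\tau'=1$. Consider a regular cycle in
which exactly one particle ends phase 1 at $x_{k+1}$, this particle is not
replaced in phase 2, and all other particles are replaced in phase 3. Such a
cycle is successful. It has probability at least
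$c_N(1-\zeta)e^{-\tau(N-1)/N}$, where $c_N>0$ depends only on $N$. For small
$\delta$, it multiplies $Z$ by at least $e^{\tau(N-1)/N-2}$. Choose $\tau$ with
$c_Ne^{\tau(N-1)/N-4}\ge4$, and take $\zeta\le1/2$. The Markov property gives
\[
\E Z_t^2\ge(\delta^m/4)^N\,2^n.
\]
For large $C_0$ this tends to infinity.

\emph{The estimator $\eta_t^N$.} Take $\tau=0$. A regular cycle is successful
if some particle ends phase 1 at $x_{k+1}$ and the clock of every other
particle towards it rings in phase 3. This has probability at least
\[
\vartheta=(1-\zeta)\big(1-(3/4)^N\big)\big(1-Ne^{-\tau'/N}\big).
\]
By the assumption on $N$, we can arrange that $\vartheta>2^{-2/p}$. For
$f=1_{\{x_{n+1}\}}$ we have $\|f\|_{L^p(\mu_t)}^2\le2^{-2n/p}$. Hence
\[
\E[\eta_t(f)^2]\big/\|f\|_{L^p(\mu_t)}^2\ge(\delta^m/4)^N(2^{2/p}\vartheta)^n,
\]
which tends to infinity for large $C_0$. Since
$\mu_t(f)\le\|f\|_{L^p(\mu_t)}$, this proves (ii).\qed

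\begin{rmk}
The switching between phases is inessential. A smooth time change of bounded
speed, with speed zero at the switching times, makes $H_s$ and $\lambda_s\L_s$
continuous and leaves the laws of the final estimators unchanged.
\end{rmk}

\appendix
\section{Lower bounds for product measures}
We prove Proposition \ref{pr:low}. Each coordinate equals one with probability
$p_t=1/(1+e^t)\in[1/4,1/2]$. We have $H_t=U-dp_t$ and
$-p_t'=p_t(1-p_t)\ge0.196$ on $[0,1]$.

\begin{proof}[Proof of (i)]
Put $\beta=1/(100\lambda)$, $\phi_t=e^{-\beta H_t}$, $y(t)=\E\eta_t(H_t)$ and
$G(t)=\E\log\eta_t(\phi_t)$. The hypothesis says that
$\log N\le0.01\beta^2d$. Suppose, for a contradiction, that $y\le0.01\beta d$
on $[0,1]$. Since $e^v-1\le v+v^2$ for $|v|\le1$,
\[
\partial_t\phi=-\beta dp_t(1-p_t)\,\phi,\qquad
\L_t\phi\le(\beta H+\beta^2d)\,\phi.
\]
By concavity of the logarithm and \eqref{eq:gen},
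\[
G'\le\E\,\frac{\GG\eta(\phi)}{\eta(\phi)}
\le-0.186\,\beta d+y-0.99\,\E\,\frac{\eta(H\phi)}{\eta(\phi)}.
\]
Moreover,
$-\beta\eta(H\phi)/\eta(\phi)\le\max_i(-\beta H(X^i))\le\log N+\log\eta(\phi)$.
Hence
\[
G'\le-0.166\,\beta d+0.99\,G/\beta.
\]
Jensen's inequality and Hoeffding's lemma give $G(0)\le\beta^2d/8$. Whenever
$G\le\beta^2d/8$, we have $G'\le-0.04\beta d$. So this holds on all of $[0,1]$,
and $G(1)\le-0.03\beta d$. On the other hand, Jensen's inequality gives
$G(1)\ge-\beta y(1)\ge-0.01\beta^2d$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (ii)]
The function $g_s=q_{s,1}1$ has the form $\prod_i\psi_s(x_i)$, where
$\psi_s>0$ solves the backward equation for one coordinate and has mean one.
With $D_s=\psi_s(0)-\psi_s(1)$, this means that $\psi_s(0)=1+p_sD_s$,
$\psi_s(1)=1-(1-p_s)D_s$, and
\[
-D_s'=1-(\lambda+1-2p_s)D_s,\qquad D_1=0.
\]
Hence $0\le D_s\le1$ and $\psi_s\le3/2$. For $s\le1/2$ we also have
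$D_s\ge(1-e^{-1})/(2\lambda)$. Every coordinate flips at rate at least $1/4$,
so for $s\le1/2$,
\[
\Gamma(g_s)\ge\frac d4\Big(\frac{2D_s}3\Big)^2g_s^2
\ge\frac d{100\lambda^2}\,g_s^2.
\]
By \eqref{eq:square}, the function $v(s)=\E[\nu_s(g_s)^2]$ is non-decreasing,
and on $[0,1/2]$ it satisfies
\[
v'(s)\ge\frac\lambda N\,\E[Z_s^2\eta_s(\Gamma(g_s))]\ge\frac d{100N\lambda}\,v(s).
\]
Since $v(0)\ge1$, the assertion follows.
\end{proof}

\end{document}
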